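\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Differential transcendence of weighted spectra]{Differential transcendence of weighted multifractal spectra and Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The multifractal spectrum of a weighted ergodic average is given by the Legendre transform of a Lyapunov exponent. Fan asked whether this exponent has a closed form, in particular for Thue--Morse weights. We prove that for his basic example it satisfies no algebraic differential equation. This holds for Thue--Morse weights with any two distinct non-zero values, and for all non-constant i.i.d.\ weights with finitely many values. The same is true of the Lyapunov exponents of the Anderson--Bernoulli model and of the Thue--Morse Hamiltonian, at every non-zero coupling. We also prove that the growth rate of a Thue--Morse product of two positive algebraic $2\times2$ matrices is a transcendental number, apart from the trivial cases.
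\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be the shift on $X=\{0,1\}^{\mathbb N}$, let $f\in C(X)$ and let $w=(w_n)$ be a bounded real sequence. The {\bf multifractal spectrum} of the weighted averages of $f$ is the function $\alpha\mapsto\dim E(\alpha)$, where $\dim$ is the Hausdorff dimension and
$$
E(\alpha)=\Big\{x\in X:\ \lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}w_nf(T^nx)=\alpha\Big\}.
$$
It was studied by Fan \cite{Fan}, by B\'ar\'any, Rams and Shi \cite{BRS} and by Fan and Wu \cite{FW}. There are explicit formulas when $f$ depends on one coordinate, and in some other cases where only the frequencies of the values of $w$ matter.

The simplest function that escapes these formulas is $f(x)=x_0x_1$, which we consider from now on. Put
\begin{equation}\label{eq:L}
A(s)=\begin{pmatrix}1&1\\1&s\end{pmatrix},\qquad
L(\lambda)=\lim_{N\to\infty}\frac1N\log\|A(e^{\lambda w_0})\cdots A(e^{\lambda w_{N-1}})\|.
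\end{equation}
For uniquely ergodic weights, and almost surely for ergodic random weights, the limit exists. It is analytic on $\mathbb R$ by Ruelle's theorem \cite{Ruelle}, and
\begin{equation}\label{eq:spec}
\dim E(\alpha)=\frac{L(\lambda)-\lambda\alpha}{\log2}\qquad\text{for }\alpha=L'(\lambda).
\end{equation}
All this is proved in \cite{Fan}. That paper closes by asking whether the limit (\ref{eq:L}) can be computed. Its Problem 3 asks for a closed form when $w$ is a primitive substitutive sequence, and singles out the Thue--Morse sequence.

We show that there is no closed form, even in a very wide sense. An analytic function $\varphi$ is {\bf differentially algebraic} if $Q(\lambda,\varphi,\varphi',\dots,\varphi^{(r)})=0$ for some non-zero polynomial $Q$. Otherwise it is {\bf differentially transcendental}. The first class contains the elementary, hypergeometric, elliptic, modular and Painlev\'e functions. It is stable under algebraic operations, differentiation, integration, composition and inversion (see \cite{Rubel}). So no finite formula made of these ingredients represents a differentially transcendental function. Notice that by (\ref{eq:spec}) the derivative of the spectrum is a constant multiple of the inverse function of $L'$. Hence, if $L$ is differentially transcendental, so is the spectrum, on every subinterval of $L'(\mathbb R)$.

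\begin{theorem}\label{thm:TM}
Let $w=abbabaab\cdots$ be the Thue--Morse sequence with real values $a,b$. Then $L$ is differentially algebraic if and only if $ab(a-b)=0$. In all other cases both $L$ and the multifractal spectrum are differentially transcendental.
\end{theorem}

Thus the answer to Problem 3 of \cite{Fan} is negative. We continue $L$ to a complex parameter at which it has an asymptotic expansion, and show that the coefficients grow too fast for a theorem of Maillet \cite{Maillet}.
\medskip

There is a similar statement about individual values.

\begin{theorem}\label{thm:values}
Let $A,B$ be invertible $2\times2$ matrices with non-negative algebraic entries, such that $AB$ and $BA$ are positive. Let $(M_n)$ be the Thue--Morse sequence $A,B,B,A,\dots$. Then
$$
\lim_{N\to\infty}\|M_0M_1\cdots M_{N-1}\|^{1/N}
$$
is transcendental if and only if $\det(AB-BA)\ne0$.
\end{theorem}

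In particular $e^{L(\lambda)}$ is transcendental whenever $1,e^{\lambda a},e^{\lambda b}$ are distinct algebraic numbers. As another example, take the continued fraction whose partial quotients form the Thue--Morse sequence on two distinct positive integers. Queff\'elec \cite{Queffelec} proved that it is transcendental. By Theorem \ref{thm:values}, so is the exponential growth rate of the denominators of its convergents.

The closest earlier results are due to Becker and Bergweiler \cite{BB1,BB2}. They proved the transcendence of values and the differential transcendence for B\"ottcher functions of polynomials in one variable; see also Xie \cite{Xie}. Our proof of Theorem \ref{thm:values} uses Mahler's method \cite{Mahler}, as does \cite{BB1}. Here $L$ is the restriction to a non-invariant curve of the Green function of a polynomial map of the plane, so the one-variable functional equation of \cite{BB2} is not available. Green functions of such trace maps were studied in \cite{Girand} for invertible substitutions.
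\medskip

Now let us turn to random weights. The problem of calculating Lyapunov exponents of random products was stressed by Kingman \cite{Kingman}. Exact formulas exist for special continuous distributions and in scaling limits (\cite{Dyson}, \cite{MTW}, \cite{CLTT}), and there are fast algorithms for positive matrices \cite{Pollicott}. For the product (\ref{eq:L}), no non-trivial distribution with finite support is solvable.

\begin{theorem}\label{thm:random}
Let $(w_n)$ be a stationary irreducible Markov chain on a finite set of at least two real numbers. Suppose that some value of largest modulus follows itself with positive probability. Then $L$ and the multifractal spectrum are differentially transcendental. This applies to every non-constant i.i.d.\ sequence with finitely many values.
\end{theorem}

The proof looks at a complex parameter where one of the matrices is parabolic. Long runs of this matrix produce there an exponentially small term with a periodic amplitude. For harmonic chains such amplitudes of Lifshitz tails were found by Nieuwenhuizen, Luck and their coauthors \cite{NL}. We show that all Fourier coefficients of the amplitude are non-zero functions of the parameter, while a differential equation would permit only finitely many. The principle that exponentially small terms solve the linearized equation comes from \'Ecalle's theory of resurgence \cite{Ecalle}, but we use no result of that theory.

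Both methods also apply to the operator $(H\psi)_n=\psi_{n+1}+\psi_{n-1}+w_n\psi_n$ on $\ell^2(\mathbb Z)$. Let $d\mathcal N$ be its density of states. By the Thouless formula, its Lyapunov exponent is $\gamma(E)=\int\log|E-x|\,d\mathcal N(x)$.

\begin{theorem}\label{thm:Sch}
Suppose that the real potential $(w_n)$ is either a non-constant i.i.d.\ sequence with finitely many values, or a Thue--Morse sequence with two distinct values. Then $\gamma$ is differentially transcendental on $(2+\max w_n,\infty)$. Equivalently, the Stieltjes transform of the density of states is differentially transcendental.
\end{theorem}

\section{Thue--Morse weights: Proof of Theorem \ref{thm:TM}}\label{sect:TM}

\subsection{Invariant discs}
We say that a matrix $A$ maps a set $K\subset\mathbb P^1(\mathbb C)$ into $K'$ if $Au$ is non-zero and has its direction in $K'$ whenever $u$ has its direction in $K$. A finite family of matrices is {\bf dominated} if all its members map some closed disc of $\mathbb P^1(\mathbb C)$ into its interior. This is an open condition, and positive matrices satisfy it.

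The members of a dominated family contract the Poincar\'e metric of the disc uniformly. So an infinite product contracts the disc to a limit direction, which depends continuously on the sequence of factors and holomorphically on the matrices. The ratio of the two eigenvalues of a long product is exponentially small. The Lyapunov exponent of a stationary product is a harmonic function of any holomorphic parameter (compare Lemma \ref{lem:trunc} below).

The matrix $A(s)$ acts on the vectors $(1,\xi)^t$ by $\xi\mapsto1+(s-1)\xi/(1+\xi)$. Let
$$
D=\{|\xi-1|<\sqrt2\}=\{|\xi/(1+\xi)|<1/\sqrt2\}.
$$
Then we have the following property of Lee--Yang type:
\begin{equation}\label{eq:LY}
A(s)\overline D=\{|\xi-1|\le|s-1|/\sqrt2\}.
\end{equation}

\subsection{The trace map}
Let $A,B$ be invertible and let $\Delta=\det A\det B$. Define $U_0=A$, $V_0=B$, $U_{n+1}=U_nV_n$ and $V_{n+1}=V_nU_n$. For $n\ge1$ put
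$$
x_n=\Delta^{-2^{n-2}}\tr U_n=\Delta^{-2^{n-2}}\tr V_n,\qquad d_n=x_{n+1}-x_n^2+2.
$$
The sign of $x_1$ will play no role. The Cayley--Hamilton theorem gives the well-known recursion \cite{AP}
\begin{equation}\label{eq:trace}
x_{n+2}-2=x_n^2(x_{n+1}-2),
\end{equation}
and also
\begin{equation}\label{eq:d}
d_{n+1}=-(x_{n+1}-2)d_n,\qquad d_1=\det(AB-BA)/\Delta.
\end{equation}
Let $\Theta(x,x')=(x',x^2(x'-2)+2)$. For an arbitrary point $(x_0,x_1)\in\mathbb C^2$ we write $(x_n,x_{n+1})=\Theta^n(x_0,x_1)$. Let $\mathcal B$ be the set of points for which $|x_n|\to\infty$.

\begin{lemma}[Green function]\label{lem:green}
The set $\mathcal B$ is open and contains all points with both coordinates large. There is an upper semicontinuous function $G\ge0$ on $\mathbb C^2$ such that $G\circ\Theta=2G$ and $\{G>0\}=\mathcal B$. On $\mathcal B$ it is pluriharmonic and equal to $\lim2^{-n}\log|x_n|$. When both coordinates are large,
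$$
G(x_0,x_1)=-\tfrac13\log|\Phi(1/x_0,1/x_1)|,
$$
where $\Phi(p,q)=pq(1+\cdots)$ is a convergent power series with rational coefficients.
\end{lemma}

\begin{proof}
Let $N_n=\max(|x_n|^2,|x_{n+1}|,2)$. Then $N_{n+1}\le N_n(|x_{n+1}|+3)\le3N_n^2$. So $2^{-n-1}\log(3N_n)$ decreases to an upper semicontinuous function $G\ge0$, and $G\circ\Theta=2G$. If $G>0$, then $N_{n+1}/N_n\to\infty$, and therefore $|x_n|\to\infty$.

In the coordinates $p_n=1/x_n$, $q_n=1/x_{n+1}$, the recursion reads
$$
p_{n+1}=q_n,\qquad q_{n+1}=p_n^2q_n/e_n,\qquad e_n=1-2q_n+2p_n^2q_n.
$$
A neighbourhood of the origin is attracted to the origin at least geometrically. Hence $\mathcal B$ is open. The product $\Phi=p_0q_0\prod_{n\ge0}e_n^{-2^{-n-1}}$ converges there. Its Taylor coefficients are rational, because the order of $e_n-1$ tends to infinity. Since $p_{n+1}q_{n+1}=(p_nq_n)^2/e_n$, we have $|\Phi|=\lim|p_nq_n|^{2^{-n}}$. Finally $r_n=x_{n+1}/x_n^2$ satisfies $r_nr_{n+1}=e_n$, so $\log|r_n|$ is bounded. The remaining assertions follow.
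\end{proof}

If $\{AB,BA\}$ is dominated, then $(x_2,x_3)\in\mathcal B$. If $AB$ and $BA$ are positive, then moreover $\tr U_n\asymp\|U_n\|$, so that
\begin{equation}\label{eq:LG}
\lim_{n\to\infty}2^{-n}\log\|U_n\|=\tfrac14\log|\Delta|+\tfrac14G(x_2,x_3).
\end{equation}

\subsection{A divergent expansion}
We shall use Maillet's theorem \cite{Maillet}: {\em if a formal power series $\sum a_nz^n$ satisfies a non-trivial algebraic differential equation, then $|a_n|\le C(n!)^C$ for some constant $C$.}

\begin{proposition}[Expansion at the fixed point $(2,2)$]\label{prop:div}
Let $e\ge1$ be an integer, let $h_0=z^e$ and let $h_1=(2+O(z))z^e$ be holomorphic near $0$. Put $x_0=2+4h_0^2$ and $x_1=2+4h_1^2$, and suppose that $x_1\not\equiv x_0^2-2$. Then $(x_0,x_1)\in\mathcal B$ for all small $z\neq0$ with $|\arg z|<\pi/(4e)$. On this sector $\partial_zG(x_0,x_1)$ is differentially transcendental.
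\end{proposition}

\begin{proof}
Define $h_{n+1}=2(1+2h_{n-1}^2)h_n$ for $n\ge1$, so that $x_n=2+4h_n^2$. Write $\zeta=z^e$. Fix a small $c>0$ and let $\mathbb D_n=\{z:|\zeta|\le c2^{-n}\}$. From $h_j=2^{j-1}h_1\prod_{i\le j-2}(1+2h_i^2)$ we get by induction
\begin{equation}\label{eq:h}
h_j=2^j\zeta\big(1+O(|z|+4^j|\zeta|^2)\big)\qquad(z\in\mathbb D_n,\ j\le n+1).
\end{equation}
Put $\theta_n=\operatorname{arsinh}h_n$ and $\Lambda_n=2^{-n}\theta_n$. Then $x_n=2\cosh2\theta_n$, and (\ref{eq:d}) gives
$$
\sinh(\theta_{n+1}-2\theta_n)\sinh(\theta_{n+1}+2\theta_n)=\frac{d_n}4=\frac{d_0}4\prod_{j=1}^n(-4h_j^2).
$$
By hypothesis $d_0/4=\kappa z^m(1+O(z))$ with $\kappa\ne0$ and $m>2e$. Using (\ref{eq:h}) we obtain on $\mathbb D_n$
\begin{equation}\label{eq:incr}
\Lambda_{n+1}-\Lambda_n=(-1)^n\frac\kappa8\,2^{n^2+n}z^{m-e}\zeta^{2n}g_n(2^{n/e}z),
\end{equation}
where the functions $g_n(v)$ are holomorphic and uniformly bounded for $|v|^e\le c$, and $g_n(0)=1$.

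In particular $|\Lambda_{n+1}-\Lambda_n|\le C2^{n-n^2}|z\zeta|$ on $\mathbb D_n$. Hence $\theta_j=2^j\zeta(1+O(z))$ on $\mathbb D_n$, uniformly in $j\le n+1$. So for fixed $i\ge-1$, the function $\theta_{n-i}(2^{-n/e}v)$ tends to $2^{-i}v^e$ as $n\to\infty$. The factors $h_{n-i}$ with large $i$ are controlled by (\ref{eq:h}). It follows that $g_n(v)\to g(v^e)$ uniformly, where
$$
g(v)=\frac{4v}{\sinh4v}\prod_{j\ge0}\Big(\frac{\sinh(2^{-j}v)}{2^{-j}v}\Big)^2.
$$

Consider the formal series $\widehat\Lambda=\Lambda_0+\sum_n(\Lambda_{n+1}-\Lambda_n)$. By (\ref{eq:incr}) with $n=N-j$, the coefficient of $z^{m-e+2eN}$ in $\widehat\Lambda-\Lambda_0$ equals
$$
(-1)^N\frac\kappa8\,2^{N^2+N}\sum_{j=0}^N(-1)^j2^{-j^2-j}\,[v^{2ej}]g_{N-j}(v).
$$
Here $[v^k]$ denotes the coefficient of $v^k$. By Cauchy's estimates and dominated convergence, the last sum tends to $\sum_j2^{-j^2-j}[v^{2j}]g(iv)$. Now $\log(v/\sin v)=\sum_{k\ge1}b_kv^{2k}$ with all $b_k>0$, so
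$$
\log g(iv)=\sum_{k\ge1}b_k\Big(16^k-\frac2{1-4^{-k}}\Big)v^{2k}
$$
has positive coefficients. The limit is therefore at least $1$. Since $\Lambda_0$ converges, the coefficients of $\widehat\Lambda$ grow like $2^{N^2}$ at least along an arithmetic progression. By Maillet's theorem, $\widehat\Lambda$ satisfies no algebraic differential equation.

It remains to relate $\widehat\Lambda$ to $G$. Let $z$ be a small point of the sector, and choose $n$ with $z\in\mathbb D_n\setminus\mathbb D_{n+1}$. Then $\theta_n$ lies in a fixed compact subset of $\{\re\theta>0\}$. For such $\theta$, the point $(2\cosh2\theta,2\cosh4\theta)$ belongs to $\mathcal B$, and $G$ takes the value $2\re\theta$ there. As $\theta_{n+1}-2\theta_n=O(2^{2n-n^2})$, the point $(x_n,x_{n+1})$ belongs to $\mathcal B$ too, and
$$
G(x_0,x_1)=2^{-n}G(x_n,x_{n+1})=2\re\Lambda_n+O(2^{n-n^2}).
$$
The error is smaller than any power of $|z|$. For fixed $N$, (\ref{eq:incr}) gives
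$$
|\Lambda_n-\Lambda_N|\le C|\zeta|^{2N}\sum_{j\ge N}2^{j^2+j-2j(j-N)}=O_N(|\zeta|^{2N}).
$$
So the harmonic function $G(x_0,x_1)-2\re\Lambda_N$ is $O_N(|\zeta|^{2N})$ on the sector. By interior estimates, on a smaller sector $\partial_zG$ and its derivatives are asymptotic to $\widehat\Lambda'$ and its derivatives. An algebraic differential equation for $\partial_zG$ would thus be satisfied by $\widehat\Lambda'$.
\end{proof}

\subsection{Analytic continuation}
Suppose that $ab(a-b)\ne0$. For $\lambda\in\mathbb C$ take $A=A(s)$ and $B=A(t)$, with $s=e^{\lambda a}$ and $t=e^{\lambda b}$. Then $\Delta=(s-1)(t-1)$ and
\begin{equation}\label{eq:init}
x_1^2=\frac{(3+st)^2}\Delta,\quad d_1=\frac{(s-t)^2}\Delta,\quad
x_2-2=\frac{5+4s+4t+s^2+t^2+s^2t^2}\Delta.
\end{equation}

\begin{lemma}[Connectedness]\label{lem:conn}
The set $\mathcal E=\{\lambda:\Delta\ne0,\ (x_2,x_3)\in\mathcal B\}$ is connected and contains $\mathbb R\setminus\{0\}$.
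\end{lemma}

\begin{proof}
The second assertion holds by positivity. Next, $\mathcal E$ contains all $\lambda$ with $|\re\lambda|$ large. Indeed, there are three cases up to symmetry. If $s,t\to0$, the pair $\{A,B\}$ is dominated by (\ref{eq:LY}). If $s,t\to\infty$, then $x_2$ and $x_3$ tend to infinity. If $s\to\infty$ and $t\to0$, then $x_2\sim-s$, and $x_3-2\sim(3+st)^2$ tends to $9$, $16$ or $\infty$. Then $x_4$ and $x_5$ tend to infinity by (\ref{eq:trace}).

The zeros of $\Delta$ form a discrete subset of $i\mathbb R$. Let $\mathcal E'$ be their union with $\mathcal E$. By (\ref{eq:LY}), the pair $\{AB,BA\}$ is dominated whenever $|s|=|t|=1$ and $(s,t)\ne(-1,-1)$. Hence $\mathcal E'$ is open and contains $i\mathbb R\setminus Z$, where $Z=\{\lambda:s=t=-1\}$. By compactness it also contains discs of a fixed radius around all the zeros of $\Delta$. It suffices to show that $\mathcal E'$ is connected.

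Let $\mathcal E_0$ be the component of $\mathcal E'$ containing $\mathbb R$. It contains a right half-plane, so it is invariant under the periods of $\lambda\mapsto(s,t)$. The set $Z$ is empty or is a coset of the group of periods. In both cases $i\mathbb R\setminus Z\subset\mathcal E_0$. Any other component would therefore lie in a vertical strip, at a positive distance from the zeros of $\Delta$. On it, $G(x_2,x_3)$ would be positive, bounded and harmonic. By Lemma \ref{lem:green} it would tend to $0$ at every finite boundary point. This contradicts the Phragm\'en--Lindel\"of principle.
\end{proof}

\subsection{Proof of Theorem \ref{thm:TM}}
If $a=b$, then $e^L$ is an eigenvalue of $A(s)$. If $b=0$, the matrix $A(1)$ has rank one, and the product splits at each occurrence of $b$. The words $bb$, $bab$, $baab$ have frequency $1/6$ each, so
$$
L=\tfrac16\log\big(2(3+s)(5+2s+s^2)\big).
$$
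The case $a=0$ is symmetric.

Now let $ab(a-b)\ne0$, and suppose that $L$ is differentially algebraic. The function $G(x_2,x_3)$ is harmonic on $\mathcal E$ and invariant under $\lambda\mapsto\bar\lambda$. By (\ref{eq:LG}), the holomorphic function $\partial_\lambda G(x_2,x_3)$ satisfies an algebraic differential equation near a real point. By Lemma \ref{lem:conn}, it satisfies this equation on all of $\mathcal E$.

There is a point $\lambda_0$ with $\Delta\ne0$ and $x_3=2$. By (\ref{eq:init}), we can take a solution of $st=-3$ if $a+b\ne0$, and a solution of $s=t=-1$ if $a+b=0$. Then $x_4-2$ has a zero of some finite order $e$ at $\lambda_0$. Define $z$ by $x_4-2=4z^{2e}$. Then $\lambda$ is a holomorphic and differentially algebraic function of $z$ near $0$. We have $x_5=2+4(x_3z^e)^2$, and $d_4\not\equiv0$ by (\ref{eq:d}) and (\ref{eq:init}). So Proposition \ref{prop:div} applies to $(x_4,x_5)$. It gives a sector whose image lies in $\mathcal E$ and on which $\partial_zG(x_4,x_5)=4\partial_zG(x_2,x_3)$ is differentially transcendental. This is a contradiction.

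\section{Algebraic matrices: Proof of Theorem \ref{thm:values}}

\subsection{Orbits are Zariski dense}

\begin{lemma}[No invariant curve]\label{lem:dense}
The $\Theta$-orbit of a point of $\mathcal B$ with $d_n\ne0$ for all $n$ is not contained in an algebraic curve.
\end{lemma}

\begin{proof}
Otherwise the Zariski closure of the orbit is a finite union of points and irreducible curves. Each of these curves contains infinitely many points of the orbit, so $\Theta$ maps it dominantly to one of them. Hence one curve is invariant under an iterate $\Theta^k$. Let $\mathcal C$ be its affine normalization and let $\varphi:\mathcal C\to\mathcal C$ be the lift of $\Theta^k$. We view $x_j$ and $d_0$ as regular functions on $\mathcal C$. The $x_j$ are non-constant, and $d_0\not\equiv0$.

We claim that $x_j-2$ has no zero on $\mathcal C$ for $j\ge1$. By (\ref{eq:trace}), its finite zero set is mapped into itself by $\varphi$. If it is non-empty, it contains a point $\omega$ fixed by some $\varphi^l$. Then $x_i(\omega)=2$ for $i\ge j$, and so for all $i\ge0$ by periodicity. By (\ref{eq:trace}), the functions $(x_j-2)\circ\varphi^l$ and $x_j-2$ have the same order at $\omega$. So $\varphi^l$ is unramified at $\omega$, and $d_0\circ\varphi^l$ has the same order there as $d_0$. But by (\ref{eq:d}), $d_0\circ\varphi^l$ is divisible by $(x_1-2)d_0$. This proves the claim.

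Since $x_j^2$ divides $x_{j+2}-2$, each $x_j$ with $j\ge1$ omits the values $0,2,\infty$ on $\mathcal C$. By the Riemann--Hurwitz formula, its degree is at most $2g-2+r$, where $g$ is the genus and $r$ the number of punctures of $\mathcal C$. On the other hand, the orbit accumulates at a puncture where both $x_0$ and $x_1$ have poles. The pole orders $m_j$ of $x_j$ at this puncture satisfy $m_{j+2}=m_{j+1}+2m_j$. They are unbounded, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:values}}
The limit exists by \cite[Theorem 1.1]{FW}, applied to $AB$ and $BA$. By (\ref{eq:LG}) it equals $|\Delta|^{1/4}\beta$, where $\beta=\lim x_n^{2^{-n}}>1$. If $\det(AB-BA)=0$, then $x_{n+1}=x_n^2-2$ for all $n$, and $\beta$ is algebraic.

Suppose that $\det(AB-BA)\ne0$ and that $\beta$ is algebraic. By the Perron--Frobenius theorem, $|x_2|>2$ and $x_n>2$ for $n\ge3$. So all $d_n$ are non-zero. For large $n$ put
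$$
p_n=1/x_n,\qquad q_n=1/x_{n+1},\qquad\Phi_n=\Phi(p_n,q_n)=\beta^{-3\cdot2^n}.
$$
These numbers lie in a fixed number field. Their logarithmic Weil heights are $O(2^n)$, since (\ref{eq:trace}) gives $h(x_{n+2})\le h(x_{n+1})+2h(x_n)+O(1)$. Also $\epsilon_n=\max(p_n,q_n)\le e^{-c2^n}$ for some $c>0$. Hence Liouville's inequality provides a constant $C_0$ with the following property.
\smallskip

$(*)$ {\em Let $Q$ be a rational polynomial of degree at most $k$ in each of three variables. If $Q(p_n,q_n,\Phi_n)=O(\epsilon_n^N)$ with $N>C_0k$, then $Q(p_n,q_n,\Phi_n)=0$ for all large $n$.}
\smallskip

The series $\Phi$ is not algebraic over $\mathbb C(p,q)$. Otherwise, by Lemma \ref{lem:green} and (\ref{eq:LG}), for the weights $\pm1$ the function $e^{L(\lambda)}$ would be algebraic in $e^\lambda$ for small $\lambda>0$. This is excluded by Theorem \ref{thm:TM}.

Take $k$ large and $N=\lfloor k^{3/2}\rfloor$. Since $N(N+1)/2<(k+1)^3$, there is a non-zero $Q$ as in $(*)$ such that $\Psi=Q(p,q,\Phi(p,q))$ vanishes to order at least $N$ at the origin. The series $\Psi$ is non-zero, say of order $\mu$. By $(*)$, $\Psi(p_n,q_n)=0$ for large $n$.

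We now repeat the argument modulo $\Psi$. Let $\mathfrak m=(p,q)$. The quotient of $\mathbb Q[[p,q]]$ by $(\Psi)+\mathfrak m^N$ has dimension at most $\mu N$. Take a new large $k$ and $N=\lfloor k^2/\mu\rfloor$. There is a non-zero $Q_1\in\mathbb Q[p,q]$, of degree at most $k$ in each variable, which belongs to $(\Psi)+\mathfrak m^N$. It is the sum of a polynomial multiple of $\Psi$ and of a convergent series of order at least $N$. So $Q_1(p_n,q_n)=O(\epsilon_n^N)$. By $(*)$, $Q_1(p_n,q_n)=0$ for large $n$. This contradicts Lemma \ref{lem:dense}.

\section{Random products at a parabolic parameter}\label{sect:par}

Let $A_0(\lambda),\dots,A_m(\lambda)$, $m\ge1$, be $2\times2$ matrices holomorphic near $\lambda_0$. Let $(i_n)$ be a stationary irreducible Markov chain on $\{0,\dots,m\}$, whose transition probability $p$ from $0$ to $0$ is positive. Then $0<p<1$. Let $L(\lambda)$ be the Lyapunov exponent of $A_{i_1}A_{i_2}\cdots$. We make two assumptions.
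\smallskip

(P1) $A_0(\lambda_0)$ is invertible, and $(\tr A_0)^2-4\det A_0$ has a simple zero at $\lambda_0$.

(P2) There is an open disc $D\subset\mathbb P^1(\mathbb C)$ such that $A_0(\lambda_0)$ maps $D$ into $D$, and $A_j(\lambda_0)$ maps $\overline D$ into $D$ for $j\ge1$.

\subsection{The phase shift}
Let $P=A_0/\sqrt{\det A_0}$, with the sign chosen so that $\tr P(\lambda_0)=2$. Introduce a variable $y$ by $\tr P=2\cos(\pi/y)$. By (P1), $y^{-2}$ is a local coordinate at $\lambda_0$, and $P(\lambda_0)\ne I$. So the traceless matrix $\log P$ has a cyclic vector. After a holomorphic change of basis,
$$
P^t=\begin{pmatrix}\cos\frac{\pi t}y&\frac y\pi\sin\frac{\pi t}y\\[2pt]-\frac\pi y\sin\frac{\pi t}y&\cos\frac{\pi t}y\end{pmatrix}\qquad(t\in\mathbb C).
$$
We identify the directions of a column $(\ell,1)^t$ and of a row $(1,\ell)$ with their {\bf slope} $\ell$. Let $u(t)$ be the second column and $s(t)$ the first row of $P^t$. Both have slope $\ell=\frac y\pi\tan\frac{\pi t}y$. To a bounded slope $\ell$ we attach the parameter $t=\frac y\pi\arctan\frac{\pi\ell}y=\ell+O(y^{-2})$. We have
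\begin{equation}\label{eq:sin}
s(t')P^nu(t)=\frac y\pi\sin\frac{\pi(n+t+t')}y.
\end{equation}

At $y=\infty$ the matrix $P$ acts by $\ell\mapsto\ell+1$. So $D$ is a half-plane $\{\re(\eta\ell)>b\}$ with $\re\eta\ge0$. The rows which do not vanish on $\overline D$ form the half-plane $D^*=\{\re(\eta\ell)>-b\}$. It satisfies (P2) for the action on rows.

Choose bounded discs $D_1\Subset D_2\Subset D$ with $A_j(\lambda_0)\overline D\subset D_1$ for $j\ge1$. Choose $D_1^*\Subset D_2^*\Subset D^*$ in the same way. Let $V$ be a compact neighbourhood of $\overline D$ in the sphere, so small that no row of $\overline{D_2^*}$ vanishes on $V$, and that $A_jV\subset D_1$ for $j\ge1$ and $|y|$ large. Put
$$
\Omega_\infty=\{|\im y|>C_1\},\qquad\Omega_n=\Omega_\infty\cup\{n+C_1<|y|\le\infty\}.
$$
The constant $C_1$ is large, and we shall increase it a finite number of times.

\begin{lemma}[Long runs]\label{lem:runs}
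If $y\in\Omega_n$, then $P^nD_2\subset V$. The analogous statement holds for rows.
\end{lemma}

\begin{proof}
The set $V$ contains all slopes of modulus larger than some $R$. Suppose that $P^n$ sends $\ell\in D_2$ to a slope $\tilde\ell$ with $|\tilde\ell|\le R$. Then $\ell+n=ky+\tilde\ell+O(y^{-2})$ for an integer $k$. If $k\ne0$, we get $|\im y|=O(1)$ and $|y|\le n+O(1)$, which is excluded. So $\tilde\ell$ is within $O(y^{-2})$ of $\ell+n\in D$, and it belongs to $V$.
\end{proof}

Cut the two-sided random product, with $A_0$ replaced by $P$, into blocks:
$$
\cdots B_{-1}P^{n_{-1}}B_0P^{n_0}B_1P^{n_1}B_2\cdots.
$$
The $n_i$ are the lengths of the maximal runs of the letter $0$, and the $B_i$ are the products between these runs. By the Markov property all the $n_i$ and $B_i$ are independent. The $B_i$ have a common law, and their length has finite mean. The $n_i$ have the law $\nu_n=(1-p)p^{n-1}$, $n\ge1$.

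Let $y\in\Omega_\infty$. By Lemma \ref{lem:runs}, each $B_iP^{n_i}$ maps $D_2$ into $D_1$. So it contracts the Poincar\'e metric of $D_2$ by a fixed factor $\rho<1$. Hence $B_1P^{n_1}B_2\cdots$ has a limit column direction $u\in\overline{D_1}$, and $\cdots B_{-1}P^{n_{-1}}B_0$ has a limit row direction $s\in\overline{D_1^*}$. Define the {\bf phase shift} $\tau=\tau(y)$ as the sum of the parameters of $u$ and $s$. It is a random holomorphic function on $\Omega_\infty$. It is uniformly bounded, and $\re(\eta\tau)$ is bounded below by a positive constant. For $k\in\mathbb Z$ put
$$
\sigma_k=\log(1/p)+2\pi ik,\qquad c_k(y)=\E\,e^{\sigma_k\tau(y)}.
$$

\begin{proposition}[Criterion]\label{prop:crit}
Suppose that (P1) and (P2) hold and that $c_k\not\equiv0$ for infinitely many $k\ge1$. Then $L$ is harmonic on the image of $\Omega_\infty$, and $\partial_\lambda L$ is differentially transcendental there.
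\end{proposition}

The rest of this section is the proof.

\subsection{Truncation}
For $1\le M\le\infty$, replace every $n_i>M$ by $0$. This defines $u_M$, $s_M$, $\tau_M$ and $c_{k,M}$ on the larger domain $\Omega_M$, with the same uniform bounds. Let $L_M(y)$ be the Lyapunov exponent per block of the truncated product. Notice that $L_\infty$ is a positive constant multiple of $L$, plus a function harmonic near $\lambda_0$.

\begin{lemma}[Truncation]\label{lem:trunc}
The functions $L_M$ are harmonic on $\Omega_M$ and uniformly bounded. For $M<M'\le\infty$, we have on $\Omega_{M'}$
\begin{gather}
\E|u_{M'}-u_M|+\E|\tau_{M'}-\tau_M|=O(p^M),\label{eq:couple}\\
L_{M'}-L_M=\sum_{M<n\le M'}\nu_n\,\E\log\Big|\frac{s_MP^nu_{M'}}{s_Mu_{M'}}\Big|=O(Mp^M).\label{eq:tele}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Pi$ be a product of blocks. For $\ell\in D_2$, the norm of $\Pi(\ell,1)^t$ is comparable to its second coordinate. This coordinate is an affine function of $\ell$ without zeros in $D_2$. Hence $\|\Pi\|\asymp\|\Pi u\|\asymp|s\Pi u|$, uniformly for unit vectors $u$, $s$ with directions in $\overline{D_1}$, $\overline{D_1^*}$. So $L_M$ is the expectation of $\log|(0,1)BP^n(\ell,1)^t|$, where $BP^n$ is a truncated block and $\ell$ is the slope of an independent copy of $u_M$. This logarithm is harmonic in $y$, and its modulus is at most a constant times the length of the block. The first assertion follows.

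By contraction, $|u_{M'}-u_M|\le C\sum_{i\ge1}\rho^i\mathbf 1_{\{n_i>M\}}$, and similarly for rows. Since $\mathbb P(n_i>M)=p^M$, we get (\ref{eq:couple}).

Let $y\in\Omega_n$. By Lemma \ref{lem:runs} and the choice of $V$, the function $\log|sP^nu/su|$ is pluriharmonic and $O(n)$ on $D_2^*\times D_2$. Hence it is $O(n)$-Lipschitz on $\overline{D_1^*}\times\overline{D_1}$. Now take a product $\Pi$ of $N$ blocks. Pass from its $M'$-truncation to its $M$-truncation by changing one run at a time, from left to right. The $i$-th step decreases $\log|s\Pi u|$ by
$$
\mathbf 1_{\{M<n_i\le M'\}}\log|s'P^{n_i}u'/s'u'|.
$$
Here $s'$ comes from the $M$-truncated blocks on the left, $u'$ comes from the $M'$-truncated blocks on the right, and $s',n_i,u'$ are independent. Take expectations, divide by $N$ and let $N\to\infty$. This gives (\ref{eq:tele}).
\end{proof}

\subsection{Quasi-analyticity}
Call a function $\varphi$ on $\Omega_\infty$ {\bf admissible} if, for some value of $C_1$, it is the limit of uniformly bounded holomorphic functions $\varphi_M$ on $\Omega_M$ such that $\sup_{\Omega_{M+1}}|\varphi_{M+1}-\varphi_M|$ decays exponentially. Admissible functions form an algebra, which contains the functions holomorphic at $\infty$. It is stable under $d/dy$, by Cauchy's estimates on unit discs. Put
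$$
F_M=2\partial_yL_M,\qquad F=F_\infty.
$$
By Lemma \ref{lem:trunc}, $F$ and all the $c_k$ are admissible. The next lemma is a form of the Watson--Nevanlinna uniqueness theorem.

\begin{lemma}[Quasi-analyticity]\label{lem:qa}
An admissible function has an asymptotic expansion in powers of $1/y$, uniformly on $\Omega_\infty$, which can be differentiated term by term. If the expansion is zero, then the function is zero.
\end{lemma}

\begin{proof}
Write $\varphi=\sum\psi_M$, with $\psi_M$ holomorphic and $O(\theta^M)$ on $\Omega_M$, where $\theta<1$. Let $r_M=M+C_1$. The $j$-th Taylor coefficient of $\psi_M$ at $\infty$ is $O(\theta^Mr_M^j)$. The remainder after $j$ terms is $O(\theta^M(2r_M/|y|)^j)$ on all of $\Omega_M$, as one sees by treating separately $|y|\ge2r_M$ and $|y|<2r_M$. Summing over $M$ gives an expansion of $\varphi$ with remainder at most $C^{j+1}j!\,|y|^{-j}$. This construction commutes with $d/dy$. If all the coefficients vanish, we optimize in $j$ and get $\varphi=O(e^{-c|y|})$. A holomorphic function with this bound on a half-plane is zero.
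\end{proof}

\subsection{The exponentially small term}
Let $Y$ be large, and put
$$
M=\lfloor3Y/4\rfloor,\qquad W=\{|\re y-Y|\le Y/8,\ |\im y|\le Y/8\}\subset\Omega_M.
$$
Put $z=z(y)=y-\tau_M(y)$ and $z'=dz/dy$. We may assume that $C_1>1+\sup|\tau_M|$ for all $M$. On $W\cap\Omega_\infty$ define
$$
S(y)=\kappa\,\E\Big[\frac{z'p^z}{e^{2\pi iz}-1}\Big],\qquad\kappa=\frac{2\pi i(1-p)}p.
$$
Then $S=O(p^{\re y})$. The set $W\cap\Omega_\infty$ consists of two rectangles. The next lemma says that $S$ is the main obstruction to continuing $F$ from one to the other.

\begin{lemma}[Singular part]\label{lem:sing}
There is a function $\widetilde F$, holomorphic on all of $W$, such that
$$
\widetilde F=F_M+O(p^M)\ \text{ on }W,\qquad F=\widetilde F+S+O(Yp^{2M})\ \text{ on }W\cap\Omega_\infty.
$$
The same estimates hold for any fixed number of derivatives.
\end{lemma}

\begin{proof}
We work on the larger square with $Y/7$ in place of $Y/8$. The bounds on derivatives then follow from interior estimates, after increasing $C_1$.

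Use (\ref{eq:tele}) with $M'=\infty$. The terms with $n>2M$ contribute $O(Yp^{2M})$. In the other terms replace $u_\infty$ by $u_M$. By (\ref{eq:couple}) and the Lipschitz bound above, this also costs $O(Yp^{2M})$. By (\ref{eq:sin}) we get
$$
L_\infty=L_M+\sum_{n=M+1}^{2M}\nu_n\,\E\log\Big|\frac{\sin(\pi(n+\tau_M)/y)}{\sin(\pi\tau_M/y)}\Big|+O(Yp^{2M}),
$$
with a harmonic error term.

On the whole square, $(n+\tau_M)/y$ has positive real part and modulus between $0.6$ and $1.8$. Also $|\tau_M|\asymp1$. So the quotient of sines is $z-n$ times a holomorphic function whose modulus is bounded above and below. Applying $2\partial_y$, we obtain
$$
F=F_M+\E\sum_{n=M+1}^{2M}\frac{\nu_nz'}{z-n}+R+O(Yp^{2M}),
$$
where $R$ is holomorphic and $O(p^M)$ on $W$. Finally, the function
$$
\frac{\kappa p^z}{e^{2\pi iz}-1}-\sum_{n=M+1}^{2M}\frac{\nu_n}{z-n}
$$
has no poles in the strip $M+\frac12\le\re z\le2M+\frac12$. It is $O(p^M)$ away from the integers, hence in the whole strip by the maximum principle. This strip contains $z(W)$, and the lemma follows.
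\end{proof}

\subsection{Proof of Proposition \ref{prop:crit}}
Suppose that $\partial_\lambda L$ is differentially algebraic. Then $F$ and its derivatives generate a field of finite transcendence degree over the field of meromorphic germs at $y=\infty$. So there is a non-zero polynomial $Q(X_0,\dots,X_r)$, with coefficients holomorphic at $\infty$, such that
$$
Q[F]:=Q(F,F',\dots,F^{(r)})=0.
$$
By Lemma \ref{lem:qa}, such an identity holds on both components of $\Omega_\infty$ if it holds on one. Choose $Q$ of minimal total degree. Then the admissible functions $a_i=(\partial Q/\partial X_i)[F]$ are not all zero. By Lemma \ref{lem:qa}, there is an integer $e$ such that
$$
a_i=\alpha_iy^{-e}+O(y^{-e-1}),\qquad\chi(X):=\sum_i\alpha_iX^i\ne0.
$$
Fix $k\ge1$ with $c_k\not\equiv0$. We shall prove that $\chi(-\sigma_k)=0$. Since there are infinitely many such $k$, this will be a contradiction.

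Let $\mathcal L=\sum_i(\partial Q/\partial X_i)[F_M]\,(d/dy)^i$ and $H=Q[\widetilde F]$. The function $H$ and the coefficients of $\mathcal L$ are holomorphic and uniformly bounded on $W$. Taylor's formula and Lemma \ref{lem:sing} give
\begin{equation}\label{eq:lin}
H+\mathcal LS=O(Yp^{2M})\quad\text{on }W\cap\Omega_\infty.
\end{equation}

We extract the $k$-th frequency from (\ref{eq:lin}). Fix $K>72\log(1/p)$ and define
$$
J_\pm(\varphi)=\int\varphi(y)\,e^{\sigma_ky}e^{-K(y-Y)^2/Y}\,dy,
$$
where we integrate from left to right along $W\cap\{\im y=\pm(C_1+1)\}$. Call a quantity {\em negligible} if it is $O(e^{-cY})$ for some $c>0$.

On and between the two segments, $e^{\sigma_ky}=O(p^{-9Y/8})$. So the error term of (\ref{eq:lin}) has negligible integrals. By Cauchy's theorem, $J_+(H)-J_-(H)$ is an integral over two short vertical sides. It is $O(p^{-9Y/8}e^{-KY/64})$, which is negligible. Therefore
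\begin{equation}\label{eq:jump}
J_+(\mathcal LS)-J_-(\mathcal LS)\ \text{ is negligible.}
\end{equation}

Suppose that $\varphi$ is holomorphic on the part of $W$ above (or below) one of the segments, and that $e^{\sigma_ky}\varphi=O(e^{-2\pi|\im y|})$ there. Then the integral along this segment is negligible. Indeed, move it up (or down) to the height $\pm\epsilon Y$, where $\epsilon=\min(1/8,\pi/K)$, adding two vertical sides. On the new contour the integrand is
$$
O\big(\exp(-\pi|\im y|-K(\re y-Y)^2/Y)\big),
$$
which is negligible on all three sides.

Since $p^ze^{-2\pi ijz}=e^{-\sigma_jz}$, we have $S=S_1+\dots+S_k+S^*$, where
$$
S_j=\kappa\,\E[z'e^{-\sigma_jz}],\qquad S^*=\kappa\,\E\Big[\frac{z'e^{-\sigma_kz}}{e^{2\pi iz}-1}\Big].
$$
The $S_j$ are holomorphic on all of $W$. The preceding remark applies to $J_+(\mathcal LS)$ and to $J_-(\mathcal LS_j)$ for $j<k$, by moving up. It applies to $J_-(\mathcal LS^*)$ by moving down. So (\ref{eq:jump}) shows that $J_-(\mathcal LS_k)$ is negligible.

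Let us now evaluate this integral directly. We have $S_k=-\frac\kappa{\sigma_k}(e^{-\sigma_ky}c_{k,M})'$. By Lemma \ref{lem:trunc}, on the lower segment
$$
e^{\sigma_ky}\mathcal LS_k=-\frac\kappa{\sigma_k}\sum_ia_i\Big(\frac d{dy}-\sigma_k\Big)^{i+1}c_k+O(Yp^M).
$$
By Lemma \ref{lem:qa}, $c_k=\beta y^{-l}+O(y^{-l-1})$ for some $\beta\ne0$ and some $l\ge0$, and the derivatives of $c_k$ are $O(y^{-l-1})$. So the right side is $\kappa\beta\chi(-\sigma_k)y^{-e-l}+O(Y^{-e-l-1})$. Hence
$$
J_-(\mathcal LS_k)=\big(\kappa\beta\chi(-\sigma_k)+o(1)\big)\,Y^{-e-l}\sqrt{\pi Y/K}.
$$
This is negligible only if $\chi(-\sigma_k)=0$. The proposition is proved.

\section{Random weights and potentials: Proofs of Theorems \ref{thm:random} and \ref{thm:Sch}}

\subsection{Non-vanishing of the functions $c_k$}
We keep the setting of Section \ref{sect:par}. We shall continue $c_k$ to a region where it is easy to estimate.

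Suppose that $\{A_j(\lambda)\}$ is dominated. Let $\Pi_+$ and $\Pi_-$ be the spectral projections of $A_0$ for its larger and its smaller eigenvalue. Let $x$ be the ratio of the smaller eigenvalue to the larger one. Consider the compact set $\mathcal K$ of pairs $\omega$ formed by a left-infinite word ending with a non-zero letter and a right-infinite word beginning with a non-zero letter. Such a pair has a limit row $s$ and a limit column $u$. By domination $s\Pi_+u\ne0$. Put
$$
R(\omega,\lambda)=-\frac{s\Pi_-u}{s\Pi_+u}.
$$

\begin{lemma}[Continuation of the phase shift]\label{lem:path}
Let $\Gamma$ be a path issuing from $\lambda_0$, with its endpoints removed, along which the $A_j$ are holomorphic. Suppose that\\
\indent{\rm(a)} on $\Gamma$ the family is dominated, $0<x<1$, and $R\ne0$ on $\mathcal K$;\\
\indent{\rm(b)} near the other end of $\Gamma$ the numbers $R$ are real, the ratios $R(\omega,\lambda)/R(\omega',\lambda)$ are uniformly bounded, and $x\to0$.\\
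Then $c_k\not\equiv0$ for every $k$.
\end{lemma}

\begin{proof}
Near $\lambda_0$ the path corresponds to large $y\in i\mathbb R_+$, with $x=e^{-2\pi i/y}$. By (\ref{eq:sin}), $R=e^{-2\pi i\tau/y}$ there. So $\tau=\log R/\log x$ for a suitable branch of $\log R$. By (a) and the compactness of $\mathcal K$, this formula continues $\tau$ analytically along $\Gamma$, with bounds that are uniform in $\omega$ on compact subarcs. Hence it also continues $c_k$.

Near the end of $\Gamma$, $\arg R$ does not depend on $\lambda$, so it is uniformly bounded. By (b), $\tau(\omega)-\tau(\omega')\to0$ uniformly. Thus $e^{-\sigma_k\tau(\omega')}c_k\to1$ for any fixed $\omega'$.
\end{proof}

In both applications below, rows and columns will be described by coordinates $\xi'$ and $\xi$ on which each $A_j$ acts by the same M\"obius map. Let $\xi_+$ and $\xi_-$ be the attracting and the repelling fixed point of $A_0$. Since $\Pi_\pm$ have rank one,
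\begin{equation}\label{eq:R}
R=C(\lambda)\frac{(\xi-\xi_+)(\xi'-\xi_+)}{(\xi-\xi_-)(\xi'-\xi_-)},\qquad C(\lambda)\ne0.
\end{equation}

\subsection{Proof of Theorem \ref{thm:random}}
After rescaling $\lambda$, we may assume that the values are $v_0=1$ and $v_1,\dots,v_m\in[-1,1)$, and that $v_0$ can follow itself. Put $A_j=A(e^{\lambda v_j})$. These matrices are symmetric. They act on rows and columns $(1,\xi)$ by
$$
\phi_j(\xi)=\frac{1+e^{\lambda v_j}\xi}{1+\xi}.
$$

Let $\lambda=\alpha+i\beta$ with $\alpha>0$ and $0\le\beta\le\pi$. The function
$$
v\mapsto|e^{\lambda v}-1|^2=(e^{\alpha v}-1)^2+2e^{\alpha v}(1-\cos\beta v)
$$
is strictly increasing on $[0,1]$, and $|e^{-\lambda v}-1|=e^{-\alpha v}|e^{\lambda v}-1|$. Hence
\begin{equation}\label{eq:mod}
|e^{\lambda v_j}-1|<|e^\lambda-1|\qquad(j\ge1).
\end{equation}
The discriminant of $A_0$ is $(e^\lambda-1)^2+4$. So (P1) holds at $\lambda_0=\log(1+2i)$, and (P2) holds there by (\ref{eq:LY}) and (\ref{eq:mod}).

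Let $\Gamma$ consist of the arc $\lambda=\log(1+2e^{i\theta})$, with $\theta$ decreasing from $\pi/2$ to $0$, followed by the real segment from $\log3$ to $0$. We check the hypotheses of Lemma \ref{lem:path}.

On the arc, $(\tr A_0)^2/\det A_0=4+4\cos\theta>4$. So $0<x<1$, and $\phi_0$ is a hyperbolic automorphism of the disc $D$ of (\ref{eq:LY}). Thus $\xi_\pm\in\partial D$. The other maps send $\overline D$ into $D$. Perturb $D$ to a disc which contains $\xi_+$ and whose closure does not contain $\xi_-$. This disc shows that the family is dominated. For $\omega\in\mathcal K$ we have $\xi,\xi'\in D$, so $R\ne0$ by (\ref{eq:R}).

On the real segment the matrices are positive and $\det A_0>0$. On $(0,\infty)$, the map $\phi_0$ is increasing, $\phi_j<\phi_0$ for $j\ge1$, and all these maps take values in $[e^{-\lambda},e^\lambda]$. So all limit points lie in $[e^{-\lambda},\xi_+]$. For $\omega\in\mathcal K$ we have $\xi=\phi_j(\tilde\xi)$, with $j\ge1$ and $\tilde\xi$ a limit point. Therefore
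$$
e^\lambda-e^{-\lambda}\ge\xi_+-\xi\ge\phi_0(\tilde\xi)-\phi_j(\tilde\xi)\ge\frac{e^\lambda-e^{\lambda v_j}}{1+e^\lambda}>0.
$$
The same bounds hold for $\xi'$. So $R$ is real and non-zero. As $\lambda\to0$, we have $\xi_+-\xi\asymp\lambda$ uniformly, $\xi-\xi_-\to2$ and $x\to0$. So (a) and (b) hold.

By Lemma \ref{lem:path} and Proposition \ref{prop:crit}, $\partial_\lambda L$ is differentially transcendental near the beginning of $\Gamma$. By domination, $L$ is harmonic in a neighbourhood of $\Gamma$, and $2\partial_\lambda L=L'$ on the real segment. A differential equation persists under analytic continuation, so the theorem follows.

\subsection{Proof of Theorem \ref{thm:Sch}}
The transfer matrix $\left(\begin{smallmatrix}E-v&-1\\1&0\end{smallmatrix}\right)$ acts on columns $(\xi,1)^t$ and on rows $(\xi,-1)$ by $\xi\mapsto E-v-1/\xi$. It is conjugate to its transpose by ${\rm diag}(1,-1)$, so the order of multiplication does not affect $\gamma$.

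In the i.i.d.\ case, let $v_0>v_1>\dots>v_m$ be the values. Then (P1) and (P2) hold at $E_0=v_0+2$, with $D=\{\re\xi>1\}$. Take $\Gamma=(E_0,\infty)$. On $\Gamma$ the same disc shows that the family is dominated. We have $0<x<1$, and $x\to0$ as $E\to\infty$. All the maps preserve $[\xi_+,\infty]$, where $\xi_+>1$. So for $\omega\in\mathcal K$ there are $j\ge1$ and $\tilde\xi\ge\xi_+$ with
$$
\xi-\xi_+=v_0-v_j+\frac1{\xi_+}-\frac1{\tilde\xi}\in[v_0-v_1,\ v_0-v_m+1].
$$
The same holds for $\xi'$. Since $\xi_-<\xi_+$, (\ref{eq:R}) gives (a) and (b). We conclude by Lemma \ref{lem:path} and Proposition \ref{prop:crit}.

In the Thue--Morse case, let $A,B$ be the transfer matrices for the values $a\ne b$. The pair $\{AB,BA\}$ is dominated when $E$ is not real (use the upper or the lower half-plane) and when $E>2+\max(a,b)$. So the open set of $E$ with $(x_2,x_3)\in\mathcal B$ is connected, and $\gamma=\frac14G(x_2,x_3)$ for large $E$. We have $d_1=-(a-b)^2\ne0$, and $x_3=2$ at a zero of $x_1=(E-a)(E-b)-2$. We conclude by Proposition \ref{prop:div}, exactly as in the proof of Theorem \ref{thm:TM}.

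\section{Final remarks}

R.1. The function $x_0x_1$ is typical. Fix $r\ge2$ and a weight for which Theorem \ref{thm:TM} or Theorem \ref{thm:random} gives differential transcendence. The functions $f$ of the first $r$ coordinates form the space $\mathbb R^{2^r}$. By \cite{Ruelle}, the weighted pressure $L_f(\lambda)$ is an analytic function of the vector $\lambda f$. So its Taylor coefficients at $\lambda=0$ are polynomials in $f$. A linear dependence among a given finite list of monomials in $\lambda,L_f,L_f',\dots$ is therefore an algebraic condition on $f$. This condition fails for $f=x_0x_1$. Hence $L_f$ is differentially transcendental for all $f$ outside a countable union of proper algebraic subsets.
\medskip

R.2. The M\"obius function $\mu$, which is the subject of Problem 2 in \cite{Fan}, behaves differently. Since $\mu(4n)=0$ and $A(1)$ has rank one, the product (\ref{eq:L}) splits into scalar factors, as in \cite{LR}. These are
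$$
Z_u(\lambda)=(1,1)A(e^{\lambda u_1})\cdots A(e^{\lambda u_k})(1,1)^t,\qquad u\in\{\pm1\}^k,\quad0\le k\le3,
$$
with one factor for each occurrence of $0u0$ in $\mu$. For $k=3$ the two zeros are automatic, so only patterns of length at most four matter. Tao and Ter\"av\"ainen \cite{TT} proved that these patterns have the logarithmic densities predicted by Chowla's conjecture. So the sequence in (\ref{eq:L}) converges in logarithmic mean to the elementary function
$$
\sum_{k=0}^3\frac{\delta_k-2\delta_{k+1}+\delta_{k+2}}{2^k}\sum_{u\in\{\pm1\}^k}\log Z_u(\lambda).
$$
Here $\delta_k=\prod_{p\text{ prime}}(1-k/p^2)$ for $k\le3$, and $\delta_4=\delta_5=0$.
\medskip

R.3. Theorem \ref{thm:TM} rules out a closed form valid for primitive substitutive weights in general. It does not decide the matter for each substitution. The factor $2^{n^2}$ in (\ref{eq:incr}) arises because the differential of $\Theta$ at $(2,2)$ has a zero eigenvalue. This cannot happen for an invertible substitution, such as the Fibonacci substitution.
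\medskip

{\bf Problem.} Is $L$ differentially transcendental for every non-periodic primitive substitutive sequence with non-zero values?

\end{document}
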